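\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\proofstep}[1]{\par\medskip\noindent\underline{#1:}}

\title{One Round at a Time:\\ \Large A Counting Proof of Strategy-Proofness\\ in Infinite Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonczarowski, Kominers, and Shorrer proved that the man-optimal stable matching mechanism is strategy-proof for men in infinite markets, settling a question of Jagadeesan. Their proof applies logical compactness to the finite-market theorem of Dubins, Freedman, and Roth. We prove their result in full by counting one finite set of men in each round of deferred acceptance. The proof uses neither compactness, nor the finite-market theorem, nor any form of the Axiom of Choice. The same count gives man-optimality and covers finite coalitions. An example shows that strategy-proofness fails if men's preference lists may have order type $\omega+1$.
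\end{abstract}

\begin{flushright}\small
\emph{``In fact, one hardly needs to know how to count.''}\\
---\citet{GS62}
\end{flushright}

\section{Introduction}

In a finite marriage market, no man can gain by lying to the man-optimal stable matching mechanism \citep{DF81,Roth82}. The familiar proofs of this fact break down when there are infinitely many agents:
\begin{itemize}
\item Some use the Lone Wolf Theorem, which says that all stable matchings leave the same agents unmatched. That theorem is false in infinite markets \citep{Jag18}.
\item Others use the Blocking Lemma \citep{GS85}. Its usual proof counts the men who benefit from a lie and examines the last proposal that they make. In an infinite market there may be infinitely many such men, and no last proposal.
\end{itemize}

\citet{Jag18} nevertheless established strategy-proofness in infinite markets with finite preference lists, and asked about the general case. \citet*[Theorem~4.12]{GKS}, henceforth GKS, answered the question: the mechanism is strategy-proof in markets of any cardinality, even with infinite lists. This is the principal theorem obtained from their framework for passing from finite to infinite models, and it is the theorem that we reprove.\footnote{The framework rests on a Scaling Lemma, which is equivalent to the Compactness Theorem of propositional logic. We make no use of that lemma, and we do not claim to simplify it or its other applications. Appendix~\ref{app:scaling} records the equivalence and a standard direct proof.}

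The proof of GKS rests on three substantial results: the Compactness Theorem, strategy-proofness in finite markets, and the existence of man-optimal stable matchings in infinite markets. It joins them by encoding the problem in propositional formulae and constructing suitable finite submarkets. Our proof assumes none of the three results, and it has no encoding and no submarkets. It takes about a page from the definitions, and the only outside fact it needs is the pigeonhole principle. It treats finite and infinite markets together, so it also proves the finite-market theorem.

\subsection{Technique}

Suppose that a man $\tilde m$ considers a lie that would produce the matching $\nu$. Run deferred acceptance on the \emph{true} lists, and let $S_t$ be the set of men whose $\nu$-partners have rejected them by round $t$.

The $\nu$-partner of each man in $S_t$ is holding someone she likes better. Since $\nu$ is stable for the reported lists, this better man is either $\tilde m$ or a member of $S_{t-1}$. Different women hold different men. So $S_t$ gains at most one member per round, and \emph{it can gain a member only in a round in which $\tilde m$ is held}. But $\tilde m$ himself could join $S_t$ only in a round in which he is rejected. He therefore never joins, which means that telling the truth gets him his $\nu$-partner or someone better.

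\subsection{Paper Outline}

Section~\ref{sec:framework} sets up deferred acceptance and proves the counting lemma. Section~\ref{sec:results} deduces man-optimality and then strategy-proofness; the proof of the main theorem is complete at the end of Section~\ref{sec:sp}. Section~\ref{sec:non} gives two counterexamples. Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:disc} concludes.

\section{Framework}\label{sec:framework}

\subsection{Matching Preliminaries}

We use the model of GKS. A \emph{market} consists of disjoint sets $M$ of men and $W$ of women, of any cardinalities, and a \emph{preference list} for each agent. A list is a sequence of distinct agents from the other side, best first, that is either finite or indexed by the natural numbers. The agents on $i$'s list are \emph{acceptable} to $i$. They rank above being unmatched, which we denote by $\emptyset$, and all other partners rank below $\emptyset$. We write $\succ_i$ for $i$'s strict preference and $\succeq_i$ for weak preference.

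A \emph{matching} $\nu$ is a set of disjoint man--woman pairs; $\nu(i)$ denotes $i$'s partner, or $\emptyset$ if there is none. A pair $(m,w)$ \emph{blocks} $\nu$ if $w\succ_m\nu(m)$ and $m\succ_w\nu(w)$. A matching is \emph{stable} if all matched agents have acceptable partners and no pair blocks it. A stable matching is \emph{man-optimal} if every man weakly prefers it to every stable matching. There is at most one such matching, since lists have no ties.

\subsection{Deferred Acceptance}

We run the procedure of \citet{GS62} with no stopping rule. In each round $t=1,2,\ldots$:
\begin{enumerate}
\item every man proposes to the first woman on his list who has not yet rejected him, if there is one;
\item every woman \emph{holds} the best acceptable man proposing to her in this round, if there is one, and \emph{rejects} all her other proposers.
\end{enumerate}
Let $\mu(m)$ be the first woman on $m$'s list who never rejects him, or $\emptyset$ if there is no such woman. Three facts follow directly from these definitions.
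\begin{itemize}
\item[(D1)] If $m$ proposes to $w$ in round $t$, then every woman he prefers to $w$ rejected him before round $t$.
\item[(D2)] A held man proposes to the same woman in the next round, so what a woman holds never gets worse. In particular, from the round in which she rejects an acceptable man $m$ onward, she holds a man she strictly prefers to $m$.
\item[(D3)] If $x\succ_m\mu(m)$, then $x$ is a woman who rejects $m$ in some round.
\end{itemize}

\begin{lemma}\label{lem:stable}
The assignment $\mu$ is a stable matching.
\end{lemma}

\begin{proof}
Let $\mu(m)=w\in W$. The finitely many women above $w$ on $m$'s list have all rejected him by some round, after which $w$ holds him forever. A woman holds at most one man at a time, and he is acceptable to her. So $\mu$ is a matching in which all partners are acceptable.

Suppose that $(m,w)$ blocks $\mu$. Then $m$ is acceptable to $w$, and by (D3) she rejects him. By (D2), she thereafter holds a weakly improving sequence of men whom she prefers to $m$. There are finitely many such men, so she eventually holds one of them, $m'$, forever. She never rejects $m'$, since a rejected man does not return, and so (D1) gives $\mu(m')=w$. Thus $\mu(w)=m'\succ_w m$, a contradiction.
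\end{proof}

\subsection{A Counting Lemma for Rejections}

Let $C$ be a finite set of men, and let $\nu$ be a matching that is stable after the members of $C$ replace their lists with arbitrary other lists. Rounds, proposals, and the relations $\succ_i$ always refer to the true lists. Define
\[
S_t=\{m\in M \mid \nu(m)\text{ is a woman who rejects $m$ in one of the rounds }1,\ldots,t\},
\]
so that $\emptyset=S_0\subseteq S_1\subseteq\cdots$.

\begin{lemma}[Counting Lemma]\label{lem:count}
For every $t\ge1$, the set $S_t$ is finite, and
\[
|S_t|\le|S_{t-1}|+\bigl|\{c\in C\setminus S_{t-1}\mid c\text{ is held in round }t\}\bigr|.
\]
\end{lemma}

\begin{proof}
Let $m\in S_t$ and $w=\nu(m)$. Since $w$'s list is unchanged, $m$ is acceptable to her. By (D2), in round $t$ she holds a man $m'\succ_w m$. The map $m\mapsto m'$ is injective, because different men in $S_t$ have different $\nu$-partners and different women hold different men.

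Suppose that $m'\notin C$. Then the lists of $m'$ and $w$ are both unchanged, so $(m',w)$ does not block $\nu$. As $\nu(m')\ne w$, this forces $\nu(m')\succ_{m'}w$. Since $m'$ proposes to $w$ in round $t$, it follows that $\nu(m')$ is a woman above $w$ on his list, and (D1) gives $m'\in S_{t-1}$.

Thus $S_t$ injects into the set of members of $S_{t-1}\cup C$ who are held in round $t$. This gives finiteness, by induction on $t$, and the inequality.
\end{proof}

\section{Optimality and Incentives}\label{sec:results}

We apply Lemma~\ref{lem:count} with no liars, with one liar, and with finitely many liars.

\subsection{Warm Up: Man-Optimality}

\citet{GS62} showed that finite markets have man-optimal stable matchings. \citet{Fle03} extended this to infinite markets using Tarski's fixed point theorem.

\begin{theorem}[\citealp{GS62,Fle03}]\label{thm:opt}
Every market has a man-optimal stable matching, namely $\mu$.
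\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stable}, $\mu$ is stable. Let $\nu$ be any stable matching, and take $C=\emptyset$. By Lemma~\ref{lem:count}, every $S_t$ is empty. By (D3), no man strictly prefers $\nu$ to $\mu$.
\end{proof}

\subsection{The Main Theorem: Strategy-Proofness}\label{sec:sp}

The \emph{man-optimal stable matching mechanism} returns the man-optimal stable matching for the reported lists. It is \emph{strategy-proof for men} if, whatever the other agents report, no man obtains an outcome he strictly prefers by reporting a false list. \citet{DF81} and \citet{Roth82} proved the finite case of the following theorem.

\begin{theorem}[\citealp{GKS}]\label{thm:sp}
For sets of men and women of any cardinalities, with finite or infinite lists, the man-optimal stable matching mechanism is strategy-proof for men.
\end{theorem}

\begin{proof}
Fix a man $\tilde m$, and treat the other agents' reports as their true lists. By Theorem~\ref{thm:opt}, the outcome is $\mu$ if $\tilde m$ is truthful. Let $\nu$ be the outcome when he reports some other list, and take $C=\{\tilde m\}$.

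Suppose that $\nu(\tilde m)\succ_{\tilde m}\mu(\tilde m)$. By (D3), $\nu(\tilde m)$ rejects him in some round $t$. Then $\tilde m\in S_t\setminus S_{t-1}$, so $S_{t-1}\subsetneq S_t$. But $\tilde m$ is not held in round $t$, so Lemma~\ref{lem:count} gives $|S_t|\le|S_{t-1}|<\infty$, a contradiction.
\end{proof}

\subsection{Reusing the Proof: Finite Coalitions}

In finite markets, no coalition of men can lie in a way that makes all of its members strictly better off \citep{DF81}. This remains true if the coalition may pick any matching that is stable for its reports \citep{DGS87}. \citet{Choi20} used compactness to extend group strategy-proofness to finite coalitions in infinite markets. Lemma~\ref{lem:count} gives this directly.

\begin{theorem}\label{thm:group}
In any market, let $C$ be a finite nonempty set of men, and let $\nu$ be stable after the members of $C$ change their lists. Then $\mu(c)\succeq_c\nu(c)$ for some $c\in C$.
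\end{theorem}

\begin{proof}
Otherwise, by (D3) and the finiteness of $C$, there is a first $t\ge1$ with $C\subseteq S_t$. Then $S_{t-1}\subsetneq S_t$. Every member of $C\setminus S_{t-1}$ is rejected in round $t$, so Lemma~\ref{lem:count} gives $|S_t|\le|S_{t-1}|<\infty$, a contradiction.
\end{proof}

\subsection{Further Remarks}

We used only two properties of a woman's list: every nonempty set of acceptable men has a best member, and every weakly improving sequence of acceptable men is eventually constant. Both hold for any well-ordered list. Theorems~\ref{thm:opt}--\ref{thm:group} therefore remain true, with the same proofs, when the women's lists are well-orders of arbitrary length. The formulae of GKS do not cover this case, because they contain a disjunction over all men whom a woman prefers to a given man, and that disjunction must be finite.

Our argument consists of an explicit recursion on the natural numbers and a comparison of finite sets. It is therefore valid in ZF set theory, without the Axiom of Choice.

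\section{Non-Applications}\label{sec:non}

Two finiteness conditions remain in our proofs. Lemma~\ref{lem:stable} uses that each woman on a man's list has finitely many predecessors, and Lemma~\ref{lem:count} uses that $C$ is finite. Neither condition can be dropped.

GKS note that their encoding depends on the order type of the lists. The first example shows that the theorem itself does. In it, two men have lists of order type $\omega+1$, that is, an infinite sequence followed by one more entry.

\begin{example}[One entry too many]\label{ex:omega}
The men are $a,b,c_1,c_2,\ldots$ and the women are $z,w_1,w_2,\ldots$. Write $x_i=a$ for even $i$ and $x_i=b$ for odd $i$. The lists are as follows, with $c_0$ omitted:
\begin{align*}
a&:\ w_2,w_4,w_6,\ldots,z & z&:\ b,a\\
b&:\ w_1,w_3,w_5,\ldots,z & w_i&:\ c_i,x_i,c_{i-1}\\
c_i&:\ w_{i+1},w_i.
\end{align*}

\proofstep{Truthful reports}
We show by induction that every stable matching pairs $c_i$ with $w_i$. Assume this for all indices below $i$. The women whom $x_{i+1}$ prefers to $w_{i+1}$ all have indices below $i$, so he is matched to none of them. Hence $c_i$ is not matched to $w_{i+1}$, or else $(x_{i+1},w_{i+1})$ would block. Since $c_i$ is the first choice of $w_i$, stability then forces them to be matched.

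It follows that $z$ is matched to $b$, as otherwise they would block, and that $a$ is unmatched. This matching is stable, because every woman has her first choice. Being the only stable matching, it is man-optimal.

\proofstep{A profitable lie}
Let $a$ list only $z$. The men's first choices are now distinct, and each man is acceptable to his first choice. The man-optimal stable matching thus gives every man his first choice. So $a$ obtains $z$, whom he prefers to being unmatched.
\end{example}

The second example concerns infinite coalitions. It is an instance of the failure of weak Pareto optimality in infinite markets, which \citet{Choi20} has already shown.

\begin{example}[Infinitely many liars]
For each $i\ge1$ there are men $m_i,m'_i$ and women $w_i,w'_i$. The lists are as follows, with $w_0$ omitted:
\begin{align*}
m_i&:\ w_{i-1},w_i,w'_i & w_i&:\ m'_i,m_{i+1},m_i\\
m'_i&:\ w'_i,w_i & w'_i&:\ m_i,m'_i.
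\end{align*}
Deferred acceptance has exactly one rejection per round. Woman $w_i$ rejects $m_i$ in round $3i-2$, woman $w'_i$ rejects $m'_i$ in round $3i-1$, and $w_i$ rejects $m_{i+1}$ in round $3i$. So $\mu(m_i)=w'_i$ for all $i$. If instead every $m_i$ lists only $w_i$, then nobody is rejected, and every $m_i$ obtains $w_i\succ_{m_i}w'_i$.
\end{example}

\section{Related Literature}\label{sec:lit}

\paragraph{Methodology.}
The ingredients of our proof are classical. The second paragraph of the proof of Lemma~\ref{lem:count} is the inductive step in the optimality proof of \citet{GS62}. Comparing two matchings through an injection between sets of agents is the usual route to the Lone Wolf Theorem \citep[see][Chapter~2]{RS90}.

The closest argument that we know is the proof of the Blocking Lemma, which \citet{GS85} attribute to J.~S. Hwang \citep[see also][Lemma~3.5]{RS90}. That proof considers the set of all men who prefer $\nu$ to $\mu$, which is our $\bigcup_t S_t$. It splits into two cases according to whether these men have the same set of partners in both matchings, and it settles the harder case by examining their last proposal. Our contribution is to make the count in each round instead of at the end. This removes the case split and the need for a last proposal. It also involves only the sets $S_t$, which are finite even when their union is not.

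\paragraph{Infinite markets.}
Existence and man-optimality are due to \citet{Fle03}, who allows more general preference orders than we do. Running deferred acceptance for infinitely many rounds is not new: \citet{Jag18} does so, and obtains strategy-proofness and a group version of it, in locally finite markets. Theorem~\ref{thm:sp} is due to GKS. The only earlier proofs of it in full generality that we know are theirs and the coalitional extension by \citet{Choi20}. Both lift a finite-market theorem by compactness. We have not seen the extension to well-ordered lists for women, or Example~\ref{ex:omega}, in earlier work.

\section{Discussion}\label{sec:disc}

The method of GKS applies to many models because it does not look inside the proof of the finite result. For strategy-proofness, looking inside shows that the size of the market plays no role. A lie may change the partners of infinitely many men, but at most $t$ men are rejected by their $\nu$-partners in the first $t$ rounds of the truthful run. For the lie to be profitable, the liar would have to be among them for some finite $t$, and a finite count rules this out.

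\appendix

\section{The Scaling Lemma and Compactness}\label{app:scaling}

For comparison, we record the tool that our proof avoids. Nothing above depends on this appendix. The proof is the standard maximality argument for propositional compactness and is not new.

\begin{lemma}[\citealp{GKS}, Lemma~2.2]
Suppose that each problem $P$ in a set $\mathcal P$ is assigned a set $\Phi_P$ of propositional formulae that is satisfiable exactly when $P$ has a solution. Fix $P\in\mathcal P$. If every finite subset of $\Phi_P$ is contained in $\Phi_{P'}$ for some solvable $P'\in\mathcal P$, then $P$ is solvable.
\end{lemma}

\begin{proof}
Call a partial truth assignment \emph{viable} if every finite subset of $\Phi_P$ is satisfied by some total assignment extending it. The empty assignment is viable by hypothesis. The union of a nonempty chain of viable assignments is viable, since a finite set of formulae involves finitely many variables, and on these the union coincides with a member of the chain. By Zorn's Lemma there is a maximal viable assignment $\alpha$.

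Suppose that $\alpha$ leaves a variable unassigned. Each of the two ways of assigning it is then ruled out by a finite subset of $\Phi_P$, and the union of these two subsets contradicts the viability of $\alpha$. So $\alpha$ is total. Being viable, it satisfies each formula in $\Phi_P$, and hence $P$ is solvable.
\end{proof}

GKS deduce the lemma from the Compactness Theorem, and the converse also holds. Given a set $\Phi$ of formulae whose finite subsets are all satisfiable, let the problems be the subsets of $\Phi$, with $\Phi_P=P$ and with satisfying assignments as solutions. The lemma, applied to $P=\Phi$, says that $\Phi$ is satisfiable. The Compactness Theorem is in turn equivalent to the Boolean Prime Ideal Theorem, which ZF does not prove if ZF is consistent \citep[see][]{Jech73}. So the Scaling Lemma requires a choice principle, whereas our proof shows that Theorem~\ref{thm:sp} does not.

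\end{document}
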